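\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Invariant differentials and irrationality of Artin--Mazur zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree at least $2$ in characteristic $p$ that multiplies a non-zero rational pluridifferential by a constant $c\neq0$. We prove that its Artin--Mazur zeta function is rational if and only if $c$ is transcendental over $\bF_p$. In particular, no \'etale endomorphism of degree at least $2$ of the affine line over $\ol\bF_p$ has a rational zeta function. This proves the irrationality predicted by a conjecture of Bridy for families of maps that are not dynamically affine.
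\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
This article concerns the rationality problem for the zeta function of a rational map in positive characteristic. Let $k$ be an algebraically closed field of characteristic $p>0$ and $f:\bP^1_k\to\bP^1_k$ a morphism of degree $d\geqslant2$. We write $f^n$ for its $n$-th iterate and $N_n$ for the number of fixed points of $f^n$ in $\bP^1(k)$, counted {\em without} multiplicity. The zeta function of Artin and Mazur \cite{am} is
\begin{equation*}
\zeta_f(t)=\exp\Big(\sum_{n\geqslant1}N_n\frac{t^n}{n}\Big).
\end{equation*}
If $f$ is inseparable, all the fixed points are simple, $N_n=d^n+1$, and $\zeta_f$ is rational. Bridy conjectured that $\zeta_f$ is transcendental over $\bQ(t)$ whenever $k=\ol\bF_p$ and $f$ is separable. He proved this for the {\em dynamically affine} maps, that is, the finite quotients of affine maps of one-dimensional algebraic groups \cite{bridy1,bridy2}.

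\subsection{}\label{eigen}
An {\em eigendifferential} of $f$ of weight $m\geqslant1$ is a non-zero rational section $\eta$ of $(\Omega^1_{\bP^1/k})^{\otimes m}$ such that $f^*\eta=c\eta$ for some $c\in k^\times$. We call $c$ its {\em eigenvalue}. If $\eta=u(x)(\mathrm dx)^m$, the condition reads
\begin{equation}\label{eigen eq}
(u\circ f)\cdot(f')^m=c\,u.
\end{equation}
It implies that $f$ is separable. In characteristic $p$, such maps are plentiful. For instance, for any $g\in k(x)^\times$,
\begin{equation}\label{examples}
f=\lambda x+g(x)^p\quad(\lambda\in k^\times)\qquad\text{and}\qquad f=x^ag(x)^p\quad(p\nmid a)
\end{equation}
have the eigendifferentials $\mathrm dx$ and $\mathrm dx/x$, with eigenvalues $\lambda$ and $a$ respectively.

\begin{theorem}\label{main}
Let $f$ be as in {\rm\ref{setting}}, and assume that it has an eigendifferential with eigenvalue $c$.
\begin{itemize}
\item[(i)] If $c$ is transcendental over $\bF_p$, then $\zeta_f(t)=(1-t)^{-1}(1-dt)^{-1}$.
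\item[(ii)] If $c$ is algebraic over $\bF_p$, there are real numbers $0<\alpha\leqslant\beta<1$ such that
\begin{equation}\label{main ineq}
(1-dt)^{-\alpha}\leqslant\zeta_f(t)\leqslant(1-dt)^{-\beta}
\end{equation}
for all real $t<1/d$ close enough to $1/d$. Consequently, $\zeta_f$ has no meromorphic continuation to a neighborhood of $1/d$, and it is not a rational function.
\end{itemize}
\end{theorem}

Assertion (i) is immediate; the content of the theorem is (ii). Over $\ol\bF_p$, only the second case occurs.

\begin{corollary}\label{etale}
The Artin--Mazur zeta function of an \'etale endomorphism of $\bA^1_{\ol\bF_p}$ of degree $d\geqslant2$ is irrational.
\end{corollary}

These endomorphisms are not dynamically affine when $d$ is not a power of $p$ (\ref{non affine}).

\subsection{}
Theorem \ref{main} settles the rationality problem for all maps with an eigendifferential. It falls short of Bridy's conjecture in two ways. It gives irrationality and not transcendence, because \eqref{main ineq} does not exclude an algebraic branch point. It also says nothing about separable maps with no eigendifferential.

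\subsection{}
The proof does not compute $N_n$. It compares $N_n$ with the intersection number $d^n+1$ of the graph of $f^n$ with the diagonal, which is a sum of local terms supported at the fixed points. There are two steps. First, the Riemann--Hurwitz formula for the cross-ratio of $x$, $f$, $f^2$ and $f^n$ shows that $N_n/d^n$ stays away from $0$ on average. The possible inseparability of this cross-ratio is controlled by the local term at a single periodic point. Second, an eigendifferential with algebraic eigenvalue forces a positive proportion of the intersection number to come from multiple fixed points. Hence $N_n/d^n$ also stays away from $1$ on average. On the other hand, if $\zeta_f$ were meromorphic at $1/d$, the average would be an integer.

\subsection{}
Over the complex numbers, $\zeta_f$ is always rational, by a theorem of Hinkkanen \cite{hink}. In characteristic $p$, Bridy \cite{bridy1,bridy2} uses the underlying group to obtain a formula for every $N_n$, and then applies the theory of automatic sequences. For separable additive and subadditive polynomials, he found the distinction between algebraic and transcendental multipliers that reappears in \ref{main}, with the stronger conclusion of transcendence in the algebraic case. Byszewski and Cornelissen treated endomorphisms of abelian varieties \cite{bc}, and with Houben they studied dynamically affine maps in any dimension \cite{bch}. These two articles also study the tame zeta function, in which only the indices prime to $p$ are kept. To our knowledge, irrationality of $\zeta_f$ was not previously known for any rational map over $\ol\bF_p$ that is not dynamically affine.

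Two ingredients of the proof are classical. The bound for local terms in \ref{local} is the algebraic form of an argument of Shub and Sullivan \cite{ss}. The inequality \ref{abc} is that of Stothers and Mason \cite{stothers,mason}.

\subsection{}
After fixing notation in \S2, we collect the facts needed on local terms in \S3. The lower bound for $N_n$ is proved in \S4 and the upper bound in \S5. We deduce \ref{main} and \ref{etale} in \S6. That section also gives maps that are not dynamically affine and whose tame zeta function can be computed exactly.

\section{Notation}

\subsection{}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $v_p$ is the $p$-adic valuation. A {\em curve} is a connected smooth projective curve over $k$, and its points are its $k$-points. The symbols $f$, $d$ and $N_n$ have the meaning given in \ref{setting}. We put
\begin{equation*}
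u_n=N_n/d^n.
\end{equation*}
The constants implied by $O(\cdot)$ do not depend on $n$.

\subsection{}
Let $F$ be an endomorphism of a curve $C$, different from the identity. We denote by $\Fix(F)$ its set of fixed points. For $a\in\Fix(F)$ and a local parameter $z$ at $a$, the {\em multiplier} of $F$ at $a$ is the value at $a$ of $F^*z/z$, and the {\em local term} is
\begin{equation*}
\nu_a(F)=\ord_a(F^*z-z).
\end{equation*}
This is the intersection multiplicity at $(a,a)$ of the graph of $F$ with the diagonal, so it is finite and independent of $z$. We have $\nu_a(F)\geqslant2$ if and only if the multiplier is $1$. For $a\notin\Fix(F)$, we put $\nu_a(F)=0$.

\subsection{}\label{means}
For a bounded real sequence $b=(b_n)_{n\geqslant1}$, we put
\begin{equation*}
M_-(b)=\liminf_{s\to1^-}\,(1-s)\sum_{n\geqslant1}b_ns^n,\qquad
M_+(b)=\limsup_{s\to1^-}\,(1-s)\sum_{n\geqslant1}b_ns^n.
\end{equation*}
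These numbers do not change if we add to $b$ a sequence tending to $0$. For the indicator function of an arithmetic progression with common difference $e$, both are equal to $1/e$.

\section{Preliminaries on local terms}

\subsection{}
Let $F$ be an endomorphism of degree $e\geqslant2$ of a curve $C$ of genus at most $1$. If the genus is $0$, then
\begin{equation}\label{lef0}
\sum_{a\in C}\nu_a(F)=e+1.
\end{equation}
If the genus is $1$, choose an origin and write $F$ as the composition of an isogeny $F_0$ with a translation. The sum of the local terms is then $\deg(F_0-1)$. Since the degree is a positive definite quadratic form on the endomorphism ring (\cite{sil} III 6.3), we have in both cases
\begin{equation}\label{lef1}
\sum_{a\in C}\nu_a(F)\geqslant(\sqrt e-1)^2.
\end{equation}
By \eqref{lef0}, we have $0\leqslant u_n\leqslant1+d^{-n}$. In particular, $\zeta_f$ converges for $|t|<1/d$.

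\begin{lemma}\label{local}
Let $F$ be an endomorphism of degree at least $2$ of a curve $C$, and let $a\in C$. Then $\nu_a(F^n)$ is bounded as $n$ runs through the positive integers prime to $p$.
\end{lemma}

\begin{proof}
We may assume that $a$ is periodic. Let $\ell$ be its exact period and $\mu$ the multiplier of $F^\ell$ at $a$. We have $\nu_a(F^n)\leqslant1$ unless $\ell$ divides $n$ and $\mu^{n/\ell}=1$. In that case, $\mu$ has finite order $r$, and $n=\ell rj$ with $p\nmid j$. Put $\nu=\nu_a(F^{\ell r})\geqslant2$. For a local parameter $z$ at $a$, there is $b\in k^\times$ such that
\begin{equation*}
(F^{\ell r})^*z\equiv z+bz^\nu\pmod{z^{\nu+1}}.
\end{equation*}
By induction on $j$, we get $(F^{\ell rj})^*z\equiv z+jbz^\nu\pmod{z^{\nu+1}}$. Since $jb\neq0$, we have $\nu_a(F^n)=\nu$.
\end{proof}

\begin{corollary}\label{prime period}
For every large enough prime number $\ell$, the map $f$ has a point of exact period $\ell$.
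\end{corollary}

\begin{proof}
By \ref{local}, the sum of the $\nu_a(f^\ell)$ over the finite set $\Fix(f)$ is bounded for $\ell\neq p$. By \eqref{lef0}, the sum over $\Fix(f^\ell)$ is $d^\ell+1$. Hence $\Fix(f^\ell)\neq\Fix(f)$ for large $\ell$.
\end{proof}

\begin{lemma}\label{etale inv}
Let $\pi:C\to\bP^1_k$ be a finite morphism of curves and $F$ an endomorphism of $C$ such that $\pi\circ F=f\circ\pi$. If $a\in\Fix(F^n)$ and $\pi$ is \'etale at $a$, then $\nu_a(F^n)=\nu_{\pi(a)}(f^n)$.
\end{lemma}

\begin{proof}
If $z$ is a local parameter at $\pi(a)$, then $\pi^*z$ is one at $a$, and
\begin{equation*}
(F^n)^*\pi^*z-\pi^*z=\pi^*\big((f^n)^*z-z\big).\qedhere
\end{equation*}
\end{proof}

\section{A lower bound for the number of periodic points}

\begin{lemma}[\cite{stothers,mason}]\label{abc}
Let $R:\bP^1_k\to\bP^1_k$ be a non-constant morphism of inseparable degree $q$. Then $q$ divides the order of every zero of $R$, and
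\begin{equation*}
\#R^{-1}\{0,1,\infty\}\geqslant\frac{\deg R}{q}+2.
\end{equation*}
\end{lemma}

\begin{proof}
Since $k$ is perfect, $R$ is the $q$-th power of a separable function $S\in k(x)$, of degree $e=\deg(R)/q$. This gives the first assertion. The functions $R$ and $S$ have the same inverse image $Z$ of $\{0,1,\infty\}$. The exponent of the different of $S$ at a point is at least the ramification index minus $1$. The Riemann--Hurwitz formula therefore gives $2e-2\geqslant3e-\#Z$.
\end{proof}

\begin{proposition}\label{lower}
There are a prime number $\ell$ and an integer $\nu\geqslant1$ such that
\begin{equation}\label{lower eq}
N_n+dN_{n-1}+d^2N_{n-2}\geqslant\frac{d^n}{\nu}+O(1)
\end{equation}
for $n\equiv\ell\pmod{p\ell}$. Moreover, $M_-((u_n))\geqslant1/(\nu p\ell)$.
\end{proposition}

No eigendifferential is needed here.

\begin{proof}
By \ref{prime period}, there is a point $a$ whose exact period is a prime $\ell\geqslant3$ different from $p$. The integers $n\equiv\ell\pmod{p\ell}$ are prime to $p$ and divisible by $\ell$. By \ref{local}, there is an integer $\nu$ such that, for all of them,
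\begin{equation}\label{one point}
1\leqslant\nu_a(f^n)\leqslant\nu.
\end{equation}

Let $B$ be the finite set of points $b\in\bP^1(k)$ such that $b$, $f(b)$ and $f^2(b)$ are not pairwise distinct, and put $U=\bP^1_k-B$. We have $a\in U$. The graphs of the identity, of $f$ and of $f^2$ are three disjoint sections of $\bP^1_U\to U$. Let $T$ be the $U$-automorphism of $\bP^1_U$ that sends them to $0$, $1$ and $\infty$ respectively. It sends the graph of $f^n$ to the graph of
\begin{equation*}
R_n(x)=\frac{(f^n(x)-x)(f(x)-f^2(x))}{(f^n(x)-f^2(x))(f(x)-x)}.
\end{equation*}
We need three properties of $R_n$.

First, $T^{-1}$ is given at the generic point by a matrix with entries in $k[x]$, independent of $n$. If these entries have degree at most $e$, then $d^n\leqslant\deg(R_n)+e$. Hence
\begin{equation}\label{deg R}
\deg R_n\geqslant d^n-e.
\end{equation}

Second, $T$ preserves intersection multiplicities of sections. Thus $R_n$ has a zero of order exactly $\nu_a(f^n)$ at $a$. By \eqref{one point} and \ref{abc}, $R_n$ is non-constant and its inseparable degree is at most $\nu$.

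Third, for $b\in U$, we have $R_n(b)\in\{0,1,\infty\}$ if and only if $f^n(b)=f^i(b)$ for some $i\in\{0,1,2\}$. This means that $f^i(b)\in\Fix(f^{n-i})$, which holds for at most $d^iN_{n-i}$ points $b$. Hence
\begin{equation}\label{fibres R}
\#R_n^{-1}\{0,1,\infty\}\leqslant\#B+N_n+dN_{n-1}+d^2N_{n-2}.
\end{equation}

Applying \ref{abc} to $R_n$, we deduce \eqref{lower eq} from \eqref{deg R} and \eqref{fibres R}. After division by $d^n$, it becomes
\begin{equation*}
u_n+u_{n-1}+u_{n-2}\geqslant1/\nu+O(d^{-n}).
\end{equation*}
The sets $\{n-2,n-1,n\}$, for $n\equiv\ell\pmod{p\ell}$, are pairwise disjoint. So, for $0<s<1$,
\begin{equation*}
\sum_{n\geqslant1}u_ns^n\geqslant\sum_{n\equiv\ell\ (\mathrm{mod}\ p\ell)}(u_n+u_{n-1}+u_{n-2})s^n.
\end{equation*}
The last assertion follows by \ref{means}.
\end{proof}

\section{Eigendifferentials and multiple fixed points}

\subsection{}\label{minimal}
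In this section, we assume that $f$ has an eigendifferential whose eigenvalue is algebraic over $\bF_p$. Among all such eigendifferentials, we choose one of minimal weight $m$. We write it as $\eta=u(x)(\mathrm dx)^m$ and denote its eigenvalue by $c$.

\begin{lemma}\label{irreducible}
The integer $m$ is prime to $p$, and the polynomial $Y^m-u$ is irreducible over $k(x)$.
\end{lemma}

\begin{proof}
Suppose that $u=w^j$ for some $w\in k(x)$ and some divisor $j>1$ of $m$. By \eqref{eigen eq}, the $j$-th power of $(w\circ f)(f')^{m/j}/w$ is $c$. This function is therefore a non-zero constant, algebraic over $\bF_p$. Then $w(x)(\mathrm dx)^{m/j}$ contradicts the minimality of $m$.

Suppose that $p$ divides $m$. By the above, $u$ is not a $p$-th power, so $\mathrm du\neq0$. Taking logarithmic differentials in \eqref{eigen eq} gives $f^*(\mathrm du/u)=\mathrm du/u$. This is an eigendifferential of weight $1$ and eigenvalue $1$, which again contradicts the minimality of $m$.

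Thus $p\nmid m$, and $u$ has order $m$ in $k(x)^\times/k(x)^{\times m}$. Since $k$ contains the $m$-th roots of unity, irreducibility follows from Kummer theory.
\end{proof}

\begin{lemma}\label{cover}
There exist a curve $C$ of genus at most $1$, a separable morphism $\pi:C\to\bP^1_k$ of degree $m$, an endomorphism $F$ of $C$ of degree $d$, a non-zero rational $1$-form $\omega$ on $C$ and a root of unity $\lambda\in k$ such that
\begin{equation*}
\pi\circ F=f\circ\pi\qquad\text{and}\qquad F^*\omega=\lambda\omega.
\end{equation*}
\end{lemma}

\begin{proof}
Let $C$ be the curve with function field $k(x,y)$, where $y^m=u$, and let $\pi$ be given by $x$. By \ref{irreducible}, $\pi$ is separable of degree $m$. Hence $\omega=y\,\mathrm dx$ is not zero. Choose $\lambda\in k$ with $\lambda^m=c$. It is non-zero and algebraic over $\bF_p$, so it is a root of unity. By \eqref{eigen eq}, we have $(\lambda y/f')^m=u\circ f$. Therefore
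\begin{equation*}
F^*x=f(x),\qquad F^*y=\lambda y/f'(x)
\end{equation*}
defines an endomorphism $F$ of $C$ with $\pi\circ F=f\circ\pi$. It has degree $d$ and satisfies $F^*\omega=\lambda\omega$. In particular, it is separable. If $g$ is the genus of $C$, the Riemann--Hurwitz formula gives $2g-2\geqslant d(2g-2)$, whence $g\leqslant1$.
\end{proof}

\begin{proposition}\label{upper}
Under the assumption of {\rm\ref{minimal}}, let $r$ be the order of the root of unity $\lambda$ of {\rm\ref{cover}}. For $n\equiv r\pmod{pr}$, we have
\begin{equation}\label{upper eq}
N_n\leqslant\Big(1-\frac1{2m}\Big)d^n+O(d^{n/2}).
\end{equation}
Moreover, $M_+((u_n))\leqslant1-1/(2mpr)$.
\end{proposition}

\begin{proof}
We use the notation of \ref{cover}. Let $\Sigma\subset C$ be the finite set formed by the zeros and poles of $\omega$ and the ramification points of $\pi$. The integer $r$ is prime to $p$. So, for $n\equiv r\pmod{pr}$, we have $p\nmid n$ and $(F^n)^*\omega=\omega$. By \eqref{lef1}, and by \ref{local} applied to the points of $\Sigma$,
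\begin{equation}\label{mass up}
\sum_{a\notin\Sigma}\nu_a(F^n)\geqslant d^n+O(d^{n/2}).
\end{equation}

Let $a\in\Fix(F^n)-\Sigma$. The form $\omega$ generates the cotangent space at $a$ and is invariant under $F^n$. Hence the multiplier of $F^n$ at $a$ is $1$. By \ref{etale inv}, we get
\begin{equation*}
\nu_{\pi(a)}(f^n)=\nu_a(F^n)\geqslant2.
\end{equation*}
Let $P_n$ be the set of points $b\in\bP^1(k)$ with $\nu_b(f^n)\geqslant2$. Each fiber of $\pi$ has at most $m$ points, so \eqref{mass up} gives
\begin{equation*}
\sum_{b\in P_n}\nu_b(f^n)\geqslant\frac{d^n}{m}+O(d^{n/2}).
\end{equation*}
On the other hand, by \eqref{lef0},
\begin{equation*}
d^n+1-N_n=\sum_{b\in P_n}\big(\nu_b(f^n)-1\big)\geqslant\frac12\sum_{b\in P_n}\nu_b(f^n).
\end{equation*}
This proves \eqref{upper eq}. For the other indices we have $u_n\leqslant1+d^{-n}$, and the last assertion follows by \ref{means}.
\end{proof}

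\section{The zeta function}

\subsection{}
{\em Proof of Theorem {\rm\ref{main}}.}
(i) Let $\eta$ be the given eigendifferential, of weight $m$. Suppose that $f^n$ has a fixed point $a$ with multiplier $1$. In a local parameter $z$ at $a$, write $\eta=(bz^j+\cdots)(\mathrm dz)^m$ with $b\neq0$. Since $(f^n)^*z\equiv z\pmod{z^2}$, the pull-back $(f^n)^*\eta$ has the same leading term. Hence $c^n=1$, which is impossible. So all fixed points of $f^n$ are simple, and $N_n=d^n+1$ by \eqref{lef0}. The formula for $\zeta_f$ follows.

(ii) By \ref{lower} and \ref{upper}, we can choose real numbers such that
\begin{equation*}
0<\alpha<\alpha'<M_-((u_n))\leqslant M_+((u_n))<\beta'<\beta<1.
\end{equation*}
For $0<s<1$, we have $\log\zeta_f(s/d)=\sum_{n\geqslant1}u_ns^n/n$. Hence, for $s$ close to $1$,
\begin{equation*}
\frac{\alpha'}{1-s}\leqslant\frac{\mathrm d}{\mathrm ds}\log\zeta_f(s/d)\leqslant\frac{\beta'}{1-s}.
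\end{equation*}
By integration,
\begin{equation*}
\alpha'\log\frac1{1-s}-A\leqslant\log\zeta_f(s/d)\leqslant\beta'\log\frac1{1-s}+A
\end{equation*}
for some constant $A$. This implies \eqref{main ineq}.

As $t$ increases to $1/d$, it follows that $\zeta_f(t)$ tends to infinity while $(1-dt)\zeta_f(t)$ tends to $0$. A function meromorphic at $1/d$ cannot have both properties.\hfill$\Box$

\subsection{}
{\em Proof of Corollary {\rm\ref{etale}}.}
An \'etale endomorphism of $\bA^1_{\ol\bF_p}$ is a polynomial $f$ whose derivative is a constant in $\ol\bF_p^\times$. So $\mathrm dx$ is an eigendifferential with algebraic eigenvalue, and \ref{main}(ii) applies. The zeta function of $f$ on the affine line is $(1-t)\zeta_f(t)$, which is therefore irrational.\hfill$\Box$

\subsection{}\label{non affine}
We check that these results go beyond the dynamically affine case. Up to conjugation, a dynamically affine map of $\bP^1_k$ is a power map, a Chebyshev polynomial (up to sign), a Latt\`es map, an additive polynomial or a subadditive polynomial \cite{bridy2}. Let $f$ be a polynomial with non-zero constant derivative whose degree $d\geqslant2$ is not a power of $p$. Then $p$ divides $d$.

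Power maps and Chebyshev polynomials of degree divisible by $p$ are inseparable. Additive and subadditive polynomials have degree a power of $p$. Finally, a separable Latt\`es map is the quotient of an \'etale endomorphism of an elliptic curve by a fixed finite morphism, so the ramification indices of its iterates are bounded. But $f^n$ has ramification index $d^n$ at infinity. Hence $f$ is not dynamically affine.

\subsection{}
For some of these maps, the numbers $N_n$ can be computed exactly as long as $v_p(n)$ is small. Recall from \cite{bc,bch} that the tame zeta function is
\begin{equation*}
\zeta^*_f(t)=\exp\Big(\sum_{p\nmid n}N_n\frac{t^n}{n}\Big).
\end{equation*}

\begin{proposition}\label{exact}
Let $e\geqslant2$ be an integer, $G\in k[x]$ a non-constant polynomial, and
\begin{equation*}
f(x)=x+x^p+G(x^{p^e}),\qquad d=p^e\deg G.
\end{equation*}
If $v=v_p(n)$ satisfies $p^v<e$, then $N_n=1+d^n/p^{p^v}$. In particular,
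\begin{equation}\label{tame}
\zeta_f^*(t)=\frac{(1-t^p)^{1/p}\,(1-d^pt^p)^{1/p^2}}{(1-t)\,(1-dt)^{1/p}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi$ be the additive polynomial $z\mapsto z^p$, and put $A=1+\phi$. For every $a\in k$, we have $f(a+z)\equiv f(a)+A(z)\pmod{z^{p^e}}$. By induction,
\begin{equation*}
f^n(a+z)\equiv f^n(a)+A^n(z)\pmod{z^{p^e}}.
\end{equation*}
Write $n=p^vj$. In $\bF_p[\phi]$, the element $A^n-1=(1+\phi^{p^v})^j-1$ has lowest term $j\phi^{p^v}$. Since $p^v<e$, every fixed point $a\in k$ of $f^n$ satisfies $\nu_a(f^n)=p^{p^v}$. The polynomial $f^n(x)-x$ has degree $d^n$, so it has $d^n/p^{p^v}$ distinct roots. Adding the point at infinity gives the formula for $N_n$.

For $p\nmid n$, we get $N_n=1+d^n/p$. Then \eqref{tame} follows from the identity
\begin{equation*}
\sum_{p\nmid n}\frac{s^n}{n}=-\log(1-s)+\frac1p\log(1-s^p).\qedhere
\end{equation*}
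\end{proof}

\begin{remark}
Take $G\in\bF_p[x]$ of degree not a power of $p$ in \ref{exact}. Then $f$ is separable and not dynamically affine by \ref{non affine}, and $\zeta_f$ is irrational by \ref{main}. Its tame zeta function is algebraic by \eqref{tame}. Thus algebraicity of the tame zeta function does not characterize the dynamically affine maps among the separable maps over $\ol\bF_p$. We have not determined $N_n$ for large $v_p(n)$, and the transcendence of $\zeta_f$ remains open for these examples.
\end{remark}

\end{document}
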